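\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{\bf\textsc{Growing uniform planar maps\\ with odd faces and prescribed girth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caraceni and Stauffer showed that uniform $p$-angulations of the sphere with $p$ even can be grown one face at a time, and uniform simple triangulations two adjacent faces at a time. We settle the odd values of $p$: uniform $p$-angulations can be grown by inserting two adjacent faces if $p=3$, and cannot if $p\geq5$. We then show that the obstruction disappears once a bounded number of old edges may be re-glued. For every finite set of face degrees at least $3$ and every lower bound on the girth, uniform maps of consecutive sizes can be coupled so that they differ only along a connected subgraph of bounded size. This rests on a growth theorem for multi-type trees which tolerates small perturbations of the initial law.
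\end{abstract}

\section{Introduction}

Tutte's enumeration of planar maps \cite{Tut63}, and the later bijections between maps and decorated trees \cite{BDFG04,BF12}, have made uniform random maps a standard model of random surfaces. Most of the theory describes a map of one given size. Much less is known about how different sizes relate to each other. The basic question is whether a uniform map can be turned into a slightly larger uniform map by a small local change.

Couplings of this kind are called \emph{growth schemes}. They have been used to bound mixing times \cite{CS20,Car20}, to construct local limits \cite{AB14} and to prove convergence to the Brownian sphere \cite{Fle25}. The most general existence result we know of is due to Caraceni and Stauffer \cite{CS23}. It covers $p$-angulations with $p$ even, which grow by one face, and simple triangulations, which grow by two adjacent faces. The other papers just cited deal with quadrangulations and with maps derived from them. Bettinelli \cite{Bet14} grows quadrangulations by a different operation, in which the map is re-glued along a path of unbounded length. To our knowledge, no local scheme was available for $p$-angulations with $p$ odd, apart from simple triangulations.

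The local schemes above go back to a theorem of Luczak and Winkler \cite{LW04}, according to which uniform $d$-ary trees can be grown at their leaves. Fleurat \cite{Fle24} extended it to conditioned Galton--Watson trees with log-concave offspring distribution, while Janson \cite{Jan06} showed that some hypothesis is needed. Maps with odd faces or large girth are in general coded by trees with several types of vertices, to which these results do not apply.

We first determine exactly which $p$-angulations, with loops and multiple edges allowed, can be grown by inserting one face ($p$ even) or two adjacent faces ($p$ odd); see Definition~\ref{def:scheme}. The even case of the following statement is the first main theorem of \cite{CS23}.

\begin{theorem}\label{thm:strict}
Let $p\geq3$. Rooted $p$-angulations of the sphere admit a growth scheme if and only if $p$ is even or $p=3$. For odd $p\geq13$ there is no growth scheme even if the two new faces are not required to be adjacent.
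\end{theorem}

In general, then, some old faces must be re-glued to each other. Our main result is that a bounded amount of re-gluing always suffices. A \emph{$K$-surgery} (Definition~\ref{def:surgery}) cuts a map along a connected subgraph with at most $K$ edges and changes nothing away from the cut.

\begin{theorem}\label{thm:local}
Let $\Delta\subset\{3,4,\ldots\}$ be finite and non-empty, and let $1\leq d\leq\min\Delta$. Set $\delta=2$ if all elements of $\Delta$ are odd, and $\delta=1$ otherwise. Consider rooted planar maps of girth at least $d$ whose face degrees lie in $\Delta$. There exists $K$ such that, for every multiple $n\geq2$ of $\delta$, a uniform such map with $n$ faces and a uniform such map with $n+\delta$ faces can be coupled so that they always differ by a $K$-surgery.
\end{theorem}

Taking $\Delta=\{p\}$ and $d=1,2,3,p$ gives general, loopless, simple and girth-$p$ $p$-angulations, for every $p$. Composing the couplings yields a Markov chain that is exactly uniform at each size. The main tool is a statement about trees, whose terms are defined in Section~\ref{sec:grammars}. Unlike the results of \cite{LW04,Fle24}, it allows changes away from the leaves.

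\begin{proposition}\label{prop:trees}
For every admissible grammar and every $\Lambda\geq1$ there exists $K$ with the following property. Suppose that a type has trees of sizes $n\geq1$ and $n+1$, with laws $\mu_n$ and $\mu_{n+1}$. Then every law whose density with respect to $\mu_n$ has oscillation at most $\Lambda/n^2$ can be coupled with $\mu_{n+1}$ so that the larger tree is obtained from the smaller by a $K$-move.
\end{proposition}

The tolerance $\Lambda/n^2$ is what lets us pass from trees to maps. The bijections we use need an auxiliary marked face, and we correct errors of order $n^{-2}$ by moving that mark.

Our constant $K$ is not explicit. For the two families treated in \cite{CS23}, the operations of that paper are simpler than a general surgery. We do not know the smallest surgery that works for odd $p\geq5$, for instance whether it is enough to re-glue the sides of a single old face.

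Sections~\ref{sec:grammars} and~\ref{sec:slices} introduce the trees and recall the bijections of Bouttier and Guitter. Section~\ref{sec:odd} proves Theorem~\ref{thm:strict}. Section~\ref{sec:trees} proves Proposition~\ref{prop:trees}, from which Section~\ref{sec:maps} derives Theorem~\ref{thm:local}.

\section{Grammars and moves}\label{sec:grammars}

\begin{definition}
A \emph{grammar} has finitely many \emph{types}, each with finitely many \emph{rules}. A rule has a size in $\{0,1,\ldots\}$, a positive weight and an ordered, possibly empty, list of \emph{holes}. Each hole has a type and an integer \emph{offset}.

A (finite) \emph{tree} of type $a$ is a rule of $a$ in which each hole is filled with a tree of the type of that hole. The occurrences of rules are its \emph{nodes}. If some holes are left open we speak of a \emph{pattern}. Sizes add up over the nodes and weights multiply. The \emph{position} of an open hole is the pair formed by its type and the sum of the offsets leading to it. We say that $(b,y)$ \emph{descends} from $(a,x)$ if some pattern of type $a$ has an open hole at position $(b,y-x)$.

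A \emph{$K$-move} replaces a pattern $\theta$ occurring anywhere in a tree by a pattern $\theta'$ of the same type, keeping the subtrees in the open holes. The two patterns must have at most $K$ nodes and the same list of positions of open holes, and the size of $\theta'$ must exceed that of $\theta$ by one.
\end{definition}

\begin{definition}
Call a type \emph{inner} if it is the type of some hole. A grammar is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(G1)] Every type has infinitely many trees, but finitely many of each size. For an inner type, the sizes that occur form an interval.
\item[(G2)] Every inner type occurs in some tree of every other inner type, and no sequence of one-hole rules leads from a type back to itself.
\item[(G3)] Any two pairs (inner type, integer) have a common descendant.
\end{itemize}
\end{definition}

A \emph{class} $\cX$ is a set whose elements have sizes and positive weights; an example is the class $\cT^a$ of trees of type $a$. We write $X_n$ for the total weight at size $n$, $\mu_n^{\cX}$ for the law proportional to the weights at size $n$, and $\min\cX$ for the least size. The \emph{tail} $\cX^{\geq N}$ and its complement $\cX^{<N}$ are defined by restricting the size. Sums of classes are sums of weights. The \emph{cell} $(i,j)$ of $\cX\times\cY$ consists of the pairs of sizes $i$ and $j$, and has law $\mu^{\cX}_i\otimes\mu^{\cY}_j$.

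For measures of equal mass, $\nu\preceq\nu'$ means that some coupling is supported on pairs related by the growth operation under discussion. This relation is preserved by sums. As in \cite{LW04}, we grow products by means of the following identity, which is checked by substitution.

\begin{lemma}\label{lem:flow}
Let $p_{j_0},\ldots,p_J$ and $q_{j_0},\ldots,q_{J+1}$ have the same sum, and set
\[u_j=\sum_{l=j_0}^{j}(p_l-q_l),\qquad v_j=\sum_{l=j}^{J}(p_l-q_{l+1}).\]
Then $u_j+v_j=p_j$ and $u_{j-1}+v_j=q_j$, where empty sums are zero.
\end{lemma}

In applications $i+j$ is fixed, $p_j$ is the initial mass of the cell $(i,j)$, and $q_j$ is the mass required in the cell $(i+1,j)$. If all $u_j,v_j$ are non-negative, we reach the required masses by growing the first factor on a mass $v_j$ and the second on a mass $u_j$.

\section{Slices and annuli}\label{sec:slices}

We view a map as a sphere made of oriented polygons whose \emph{sides} are glued in pairs. A root is a distinguished side, and the girth is the least length of a cycle. Fix $\Delta,d,\delta$ as in Theorem~\ref{thm:local}. The bijections in this section are due to Bouttier and Guitter \cite{BG12,BG14}; we only rewrite them as a grammar.

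\begin{definition}
For $k\geq-1$, a \emph{$k$-slice} is a plane map of girth at least $d$ with inner face degrees in $\Delta$, whose outer contour is a cycle made of three parts. These are a \emph{base} edge $AB$, a path of some length $\ell\geq0$ from $B$ to a vertex $O$, and a path of length $\ell+k+1$ from $A$ to $O$. The first path must be the unique geodesic from $B$ to $O$. The second must be shortest among the paths from $A$ to $O$ that avoid the base.

An \emph{$e$-annulus} is a map with a rooted face and a distinct \emph{boundary face}, whose contour is a cycle of length $e$. All faces but the boundary face have degree in $\Delta$. Cycles separating the two special faces have length at least $e$, and the other cycles have length at least $d$. The annulus is \emph{strict} if the boundary is its only separating cycle of length $e$.
\end{definition}

\begin{construction}[Bouttier, Guitter]\label{con:BG}
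The grammar has types $V_k$ for $-1\leq k\leq d-1$, and we write $S=V_{-1}$ and $R=V_0$. To a tree of type $V_k$ we associate a plane map with a base $AB$, its \emph{skeleton}. The rest of the outer contour of the skeleton, from $A$ to $B$, is a word $W$ in the \emph{letters} $\up$ and $\dn$. We read $W$ as a path from height $k+1$ to height $0$.
\begin{itemize}
\item The type $R$ has a \emph{trivial rule} with no holes. Its skeleton is a single edge, and $W=\dn$.
\item For $k\in\{d-2,d-1\}$ there is a \emph{face rule} for each $p\in\Delta$ and each path from height $k+1$ to $0$ made of $p-1$ steps $U=+1$, $H=0$, $D=-1$. Each $D$ is a hole of type $R$ and each $H$ is a hole of type $S$, with offset the height after the step. The skeleton is a $p$-gon whose sides are the base and the steps, with the skeleton of each subtree attached to its step by its base. The word $W$ is obtained by replacing $U$ with $\up$ and each hole with the word of its subtree.
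\item For $k\leq d-3$ there is a \emph{fan rule} for each sequence of positive integers with $m_1+\cdots+m_q=k+2$. Its holes have types $V_{m_q},\ldots,V_{m_1}$, and hole $i$ has offset $m_1+\cdots+m_{i-1}-1$. The skeleton is a new edge $AB$, with the skeleton of each subtree attached to $B$ by its own vertex $A$. Here $W=\up W_q\up\cdots\up W_1\up$. The first letter is the other side of $AB$, and the letter following $W_i$ is the base of subtree $i$.
\end{itemize}
The \emph{level} of a letter is the unit interval of heights that it crosses. To \emph{fold} a skeleton, glue each $\up$ to the next letter at the same level, if there is one.

For $d\leq e\leq\max\Delta$ we add types $\cA_e$ and $\cB_e$. Their rules are the paths of $p\in\Delta$ steps $U,H,D$ from $0$ to $-e$ and from $0$ to $e$ respectively, with holes as in a face rule. The skeleton is a $p$-gon rooted at its first side, with the subtrees attached. Its contour is cyclic, so we extend it periodically to a doubly infinite path before folding. One letter at each level modulo $e$ remains unglued, and these letters form a boundary face.
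\end{construction}

Let $\cG$ be the set of triples $(m,r_1,r_2)$, where $m$ is a map of girth at least $d$ with face degrees in $\Delta$, and $r_1,r_2$ are sides of two distinct faces.

\begin{proposition}[Bouttier, Guitter]\label{prop:BG}\leavevmode
\begin{itemize}
\item[i)] Folding is a bijection from the non-trivial trees of type $V_k$ to the $k$-slices.
\item[ii)] For $d=1$, folding the word $W$ cyclically is a bijection from the trees of type $S$ to the maps with a marked vertex, an outer face of degree $1$ and inner face degrees in $\Delta$.
\item[iii)] Folding is a bijection from $\cA_e$ to the $e$-annuli, and from $\cB_e$ to the strict $e$-annuli.
\item[iv)] There is a bijection $\bigsqcup_e\cA_e\times\cB_e\times\mathbb Z/e\mathbb Z\to\cG$. Given a \emph{twist} $\tau\in\mathbb Z/e\mathbb Z$, it glues the boundary letter at level $h$ of the first annulus to the one at level $h+\tau$ of the second. Its inverse cuts along the shortest cycle separating $r_1$ from $r_2$ that is closest to $r_2$.
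\end{itemize}
\end{proposition}

Part ii) is in \cite{BG12}. The other parts are in \cite[Sections 5, 7 and 9.3]{BG14}, applied to $(d-1)$-irreducible maps with no face of degree $d-1$; see also \cite{BF12}.

We give weight $1/p$ to the rules of $\cB_e$ with $p$ steps, and weight $1$ to all other rules. Then all rooted maps $(m,r_1)$ with a given number of faces have the same total weight in $\cG$. The size of a tree with $f$ polygons is $\lfloor f/\delta\rfloor$. When $\delta=2$, counting sides shows that $f\equiv k$ for $V_k$ and $f\equiv e$ for annuli, modulo $2$. Hence the size is a sum of non-negative integer sizes of rules.

\begin{lemma}\label{lem:admissible}
Discard the types with finitely many trees and the rules that use them, and discard $S$ if it occurs in no hole. The resulting grammar is admissible, and $V_{d-2}$ is an inner type whenever it is non-empty. In a tree of large size $n$, the number of nodes and the number of trivial nodes are both of order $n$.
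\end{lemma}

\begin{proof}
One-hole fan rules increase $k$. The only one-hole face rules are $UD$ and $DU$, which lead from $S$ to $R$ when $d=1$, and in that case $R$ has no one-hole rule. So one-hole rules form no cycle. The only rule of a type $V_k$ without holes is the trivial one, and the last assertion follows. In particular $R$ occurs in every tree of type $V_k$.

Conversely, one-hole fans lead from $R$ to every non-empty $V_k$ with $k$ even. If $\Delta$ has no odd element, the types with $k$ odd are empty. Suppose instead that $p\in\Delta$ is odd. A $p$-cycle is both a $(-1)$-slice and a $1$-slice. If $d\leq2$, then $R$ has a face rule containing $H$, and for $d=2$ a fan leads on from $S$ to $V_1$. If $d\geq3$, the fan $(1,1)$ leads from $R$ to $V_1$, and one-hole fans lead on to every non-empty $V_k$ with $k\geq1$ odd. If moreover $\max\Delta>d$, one of $V_{d-2},V_{d-1}$ has a face rule containing $H$. If $\Delta=\{d\}$, no rule contains $H$ and $S$ is discarded. This proves (G2) and the claim on $V_{d-2}$.

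The type $R$ has a tree of size $1$. If some $p\in\Delta$ is even, take a $p$-cycle. Otherwise take the fan $(1,1)$ filled with two cycles when $d\geq3$, and a face rule with a single $H$ filled with a cycle when $d\leq2$. Substituting this tree for a trivial node gives (G1).

Finally, a deepest face rule in a non-trivial tree of type $R$ contains no $H$. Its steps may be reordered. Either two steps $D$ can be made consecutive, or both $UD$ and $DU$ are available. So $(R,c)$ and $(R,c+1)$ both descend from $(R,0)$ for some $c$. Then $(R,x+jc+i)$ descends from $(R,x)$ whenever $0\leq i\leq j$, which gives (G3).
\end{proof}

\section{Growing $p$-angulations for odd $p$}\label{sec:odd}

\begin{definition}\label{def:scheme}
A map $M$ is obtained from $m$ by \emph{inserting} some faces if $m$ can be recovered by deleting these faces and gluing in pairs the sides left free. The root edge is kept unless it disappears. A \emph{growth scheme} for $p$-angulations couples uniform rooted $p$-angulations of each two consecutive sizes, so that the larger arises from the smaller by inserting one face if $p$ is even, and two faces that share an edge if $p$ is odd.
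\end{definition}

The operations of \cite{CS23} are insertions. For $p=3$ we shall only use the inverse of \emph{collapsing} an edge. In the dual, a collapse deletes an edge with distinct endpoints and smooths these two endpoints, discarding a loop left without vertices. For an edge that is not a loop, this is the collapse of \cite{CS23}. Unlike that paper, we allow the root edge to be collapsed, in which case the root passes to one of the resulting edges.

Take $\Delta=\{3\}$ and $d=1$. The rules of $S$ are $HH$, $UD$, $DU$, and the non-trivial rules of $R$ are $HD$, $DH$. Let $Q$ be the class of finite sequences of trees of type $S$, where each term contributes its size plus one. By following the second hole of the rules $HH$ we obtain bijections
\begin{equation}\label{eq:tri}
S_n\cong\{UD,DU\}\times(Q\times R)_n,\quad Q_{n+1}\cong(S\times Q)_n,\quad R_{n+1}\cong\{HD,DH\}\times(S\times R)_n .
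\end{equation}
Set $\phi_1(x)=1/(1-x)$, $\phi_2(x)=1/(1-2x)$ and $\phi=2\phi_1\phi_2$. The generating functions of $Q,R,S$ are $\phi_1(u),\phi_2(u),\phi(u)$, where $u=z\phi(u)$. For a series $F(x)$, write $F_n=[z^n]F(u(z))$. The next lemma uses a total positivity argument of the kind employed in \cite{Fle24}.

\begin{lemma}\label{lem:ratios}
If $F,G\in\{\phi_1,\phi_2,\phi\}$ and $i\leq n$, then $F_{i+1}/F_i\leq(FG)_{n+1}/(FG)_n$.
\end{lemma}

\begin{proof}
For series in $x$ with positive coefficients, write $F\ll G$ if $[x^k]G/[x^k]F$ is non-decreasing in $k$. Multiplication by a series with log-concave coefficients preserves $\ll$, by the Cauchy--Binet formula. Also, if $F$ is log-concave then $F\ll FG$, because each ratio $[x^{k-j}]F/[x^k]F$ is non-decreasing in $k$. The series $\phi_1,\phi_2,\phi$ are log-concave.

The operator $LF=\phi\cdot(F-F(0))/x$ therefore preserves $\ll$, and it satisfies $F_{n+1}=(LF)_n$. Thus $F_{n+1}/F_n=\phi(0)\,(L^nF)'(0)/(L^nF)(0)$, so that $F\ll G$ implies $F_{n+1}/F_n\leq G_{n+1}/G_n$. For each of our three series, $LF$ is the product of $F$ and a series with positive coefficients. Hence $F\ll LF$, and $F_{i+1}/F_i$ is non-decreasing in $i$. We conclude using $F\ll FG$.
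\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict} for $p=3$]
Consider the following operation on trees. Above some node, insert a new node $F$ with rule $HH$, $HD$ or $DH$. One hole of $F$ receives the old subtree. The other, an $H$, receives a tree of type $S$ with a single triangle $G$.

This operation takes $Q$ and $R$ from size $0$ to size $1$. For each of the three products in \eqref{eq:tri}, Lemma~\ref{lem:ratios} says that the normalised cell masses satisfy $q_j\leq p_j$ and $q_{j+1}\leq p_j$. So the flows of Lemma~\ref{lem:flow} are non-negative. By induction on the size, $\mu_n\preceq\mu_{n+1}$ for $Q$, $R$ and $S$.

The operation inserts $\up\dn$ or $\dn\up$ into the contour and changes no other height. In the first case the two new letters are glued to each other. In the second case they are glued to two letters that used to be glued together, or to each other if their level was empty. In all cases, collapsing the edge shared by $F$ and $G$ restores the old map. Triangulations of the monogon with a given number of faces all have the same number of vertices. By Proposition~\ref{prop:BG}\,ii), forgetting the marked vertex therefore gives a growth scheme for them.

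For $n\geq1$, triangulations of the monogon with $2n+1$ triangles are in bijection with rooted triangulations of the sphere with $2n$ faces. In the dual, one subdivides the root edge and attaches a pendant edge on the side indicated by the root. If $F$ is not the subdividing vertex, removing the pendant edge commutes with the collapse. If it is, then the root edge on the sphere joins $G$ to the top triangle of the old tree, and collapsing this edge gives the smaller map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict} for odd $p\geq5$]
Take a plane tree with $k\geq1$ vertices of degree $5$ and $3k+2$ leaves. Add loops until every vertex has degree $p$. The dual is a $p$-angulation $M$ with $4k+2$ faces, and it suffices to show that $M$ does not arise by an insertion. Undoing an insertion means deleting two vertices of the tree and joining the dangling half-edges in pairs.

Suppose that one of the deleted vertices is not a leaf. Then at least four of the remaining components have exactly one dangling half-edge, and none has more than two. No pairing can make the result connected. So both deleted vertices are leaves, and they are not adjacent.

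If $p\geq13$, every inner vertex carries at least four loops. We place four of them so that each surrounds a different one of its five tree edges. Any two leaves are then separated by a loop. After they are deleted, the two dangling half-edges lie in different faces, and joining them produces a torus.
\end{proof}

\section{Growing trees}\label{sec:trees}

Fix an admissible grammar and $\Lambda\geq1$. The plan is to write each type as a sum of products of two factors. We grow each product by Lemma~\ref{lem:flow}, and exchange small amounts of mass between products by replacing the top of the tree.

The generating functions of the inner types solve a positive polynomial system. By (G1) and (G2), it is well-founded, aperiodic, irreducible and non-linear. The Drmota--Lalley--Woods theorem (see \cite[Section VII.6]{FS09} and \cite{BD15}) then provides a common radius of convergence $\rho$. Each generating function has $\rho$ as its only singularity of that modulus, and has a convergent expansion there of the form
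\[a_0-a_1\zeta+a_2\zeta^2-a_3\zeta^3+\cdots,\qquad\zeta=\sqrt{1-z/\rho},\quad a_1>0 .\]
Call a class \emph{regular} if its generating function has these properties. Sums, products and tails of regular classes are regular, and so is every type. For a regular class, singularity analysis gives $X_n=c\rho^{-n}n^{-3/2}(1+O(1/n))$ and
\[r_{\cX}(n):=\log\frac{\rho X_{n+1}}{X_n}=-\frac3{2n}+\frac{\kappa_{\cX}}{n^2}+O(n^{-3}),\qquad\kappa_{\cX}=\frac38+\frac{3a_3}{2a_1}.\]
Consequently, for regular $\cX,\cZ$ and $1\leq i\leq n$,
\begin{equation}\label{eq:r}
r_{\cZ}(n)-r_{\cX}(i)=\frac{3(n-i)}{2ni}+\frac{\kappa_{\cZ}}{n^2}-\frac{\kappa_{\cX}}{i^2}+O(i^{-3}).
\end{equation}

\begin{lemma}\label{lem:tails}
If $\cX,\cY$ are regular and $N$ is large, then $\kappa_{\cX^{\geq N}\times\cY^{\geq N}}\geq\min(\kappa_{\cX},\kappa_{\cY})$.
\end{lemma}

\begin{proof}
Passing to the tail leaves $a_1,a_3$ unchanged, keeps $a_0$ positive, and increases $a_2$ by $\sum_{n<N}nX_n\rho^n$, which tends to infinity. So the expansions of the two tails have $a_2,b_2\geq0$ for large $N$. Their product has $c_1=a_0b_1+a_1b_0$ and $c_3=a_0b_3+a_3b_0+a_1b_2+a_2b_1$. Hence $c_3/c_1\geq\min(a_3/a_1,b_3/b_1)$.
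\end{proof}

We shall work with classes of tuples of trees of prescribed types, and with two constants $n_0,K$ to be chosen last. In this section $\preceq$ refers to the following \emph{steps}. A step is either a $K$-move in one of the trees, or the replacement of some of the trees, of total size at most $n_0$, by trees of the same types whose total size is larger by one.

A class is \emph{robust at size $n>n_0$} if $\nu\preceq\mu_{n+1}$ for every law $\nu$ whose density with respect to $\mu_n$ has oscillation at most $\Lambda/n^2$. At sizes $n\leq n_0$, the relation $\nu\preceq\mu_{n+1}$ holds for every law $\nu$, so we regard all classes as robust there.

\begin{lemma}\label{lem:row}
Let $\cX,\cY,\cZ$ be regular, with the sizes of $\cX$ and of $\cY$ forming intervals. Let $s\geq0$, and assume that
\begin{equation}\label{eq:deep}
s+\min\cY\geq1,\qquad\tfrac32(s+\min\cY)+\kappa_{\cZ}-\kappa_{\cX}>2\Lambda,
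\end{equation}
and that the same holds with $\cX$ and $\cY$ exchanged. Let $\lambda_n$ be the weight measure on the cells with $i+j+s=n$, divided by $Z_n$. For every $\Gamma$ there exists $j_1$ such that the following holds for each $N>j_1+s$ and all $n$ beyond a threshold that does not depend on $n_0$ or $K$.

Let $f$ be a function such that $|f-1|$ and the oscillation of $f$ are at most $\varepsilon=\Lambda/n^2$. From each of $f\lambda_n$ and $\lambda_{n+1}$, subtract multiples of the laws of its two cells in which $i=n-N$ or $j=n-N$, with coefficients in $[0,\Gamma/n^2]$. Suppose that the resulting measures $\nu,\nu'$ have the same mass, that $n_0\geq j_1$, and that $\cX,\cY$ are robust at all sizes below $n$. Then $\nu\preceq\nu'$.
\end{lemma}

\begin{proof}
Let $p_j,q_j$ be the cell masses of $\lambda_n,\lambda_{n+1}$, and let $f_j$ be the mean of $f$ in cell $j$. Let $u_j,v_j$ be given by Lemma~\ref{lem:flow} applied to the cell masses of $\nu,\nu'$. We claim that
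\begin{equation}\label{eq:claim}
\frac{u_j}{p_j},\ \frac{v_j}{p_j}\geq\varepsilon,\qquad\frac{u_j}{p_j}\geq\frac{j^2}{n^2}\ \text{ if }j\geq j_1,\qquad\frac{v_j}{p_j}\geq\frac{i^2}{n^2}\ \text{ if }i\geq j_1 .
\end{equation}
By symmetry we may assume that $t=j/n\leq1/2$. Since $q_j/p_j=\exp(r_{\cX}(i)-r_{\cZ}(n))$, we have, uniformly in $1\leq j\leq n/2$,
\[\frac{f_jp_j-q_j}{p_j}=\frac{3j}{2n(n-j)}+O(n^{-2}),\qquad p_j=c\,j^{-3/2}(1-t)^{-3/2}\bigl(1+O(1/j)\bigr).\]
We sum these estimates, using $\int_0^t y^{-1/2}(1-y)^{-5/2}dy=\frac23t^{1/2}(3-2t)(1-t)^{-3/2}$. This shows that both $u_j$ and $f_jp_j-v_j$ are of the form
\[p_j\,t^2(3-2t)\bigl(1+O(j^{-1/2})\bigr).\]
The main term has order $j^{1/2}/n^2$, so the subtracted multiples are absorbed in the error, uniformly in $N$. (The function $3t^2-2t^3$ is familiar from the growth of binary trees; see \cite{CS20,CCFT26}.)

Choose $j_1\geq\Lambda$ so that the relative error is at most $1/4$ for $j\geq j_1$. For such $j$ we get $u_j/p_j\geq t^2\geq\varepsilon$, and
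\[\frac{v_j}{p_j}\geq1-\varepsilon-\tfrac54t^2(3-2t)=(1-t)^2+2t(1-t)^2-\tfrac14t^2(3-2t)-\varepsilon\geq(1-t)^2+\frac t4-\varepsilon .\]
For large $n$ this is at least $(1-t)^2$, which is at least $i^2/n^2$ and at least $\varepsilon$.

For $j<j_1$, nothing has been subtracted. By \eqref{eq:r} and \eqref{eq:deep}, $f_jp_j-q_j\geq\varepsilon p_j$ for large $n$, so $u_j\geq\varepsilon p_j$. Moreover $u_j=O(n^{-2})$ and $p_j$ is bounded below, so $v_j/p_j=1-O(n^{-2})\geq(1-1/n)^2\geq i^2/n^2$. This proves \eqref{eq:claim}.

Now fix a cell, with law $\mu$, and let $\bar f(y)$ be the mean of $f(x,y)$ over $x$. On this cell,
\[\nu=\bigl(v_j+p_j(f-\bar f)\bigr)\mu+\bigl(u_j+p_j(\bar f-f_j)\bigr)\mu ,\]
and both terms are non-negative by \eqref{eq:claim}. In the first term, conditionally on $y$, the density of $x$ has oscillation at most $\varepsilon p_j/v_j$. This is at most $\Lambda/i^2$ if $i>n_0$. Since $\cX$ is robust at size $i<n$, the first term can be grown into $v_j$ times the law of the cell $(i+1,j)$. In the same way the second term can be grown into $u_j$ times the law of the cell $(i,j+1)$. Summing over $j$ gives $\nu'$.
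\end{proof}

A \emph{variant} of an inner type is obtained by multiplying the weights of its trees by a positive function that is constant outside a finite set, and possibly passing to a tail. It has the same $\kappa$ as the type, and the same law at all large sizes.

We define \emph{blocks} recursively. Every variant is a block, and so is every tail of a block. If $\cX$ is a variant and $\cY$ is a block, then $\cX^{\geq N}\times\cY^{\geq N}$ is a block provided that its two factors satisfy the hypotheses of Lemma~\ref{lem:row}, with $s=0$ and $\cZ$ the product itself. By Lemma~\ref{lem:tails}, this is the case for all large $N$.

A \emph{row} is a class of trees $\theta[\cX,\cY]$, where $\theta$ is a pattern, $\cX$ is a variant filling one open hole, and $\cY$ is a block filling the others. The hole filled by $\cX$ is an \emph{end} of the row, and so is the hole filled by $\cY$ when $\cY$ is a variant. Two rows are \emph{adjacent} if they have ends at the same position.

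\begin{lemma}\label{lem:decomp}
For each type $a$ there is a finite family of rows, connected for adjacency, whose sum agrees with $\cT^a$ at all large sizes. Each row $\theta[\cX,\cY]$ satisfies the hypotheses of Lemma~\ref{lem:row}, with $s$ the size of $\theta$ and $\cZ=\cT^a$.
\end{lemma}

\begin{proof}
Choose $L\geq1$ with $\frac32L>2\Lambda+\kappa_{\cT^b}-\kappa_{\cT^a}$ for all types $b$. By (G1) there are finitely many one-hole patterns of each size. So there is $h$ such that every one-hole pattern with its hole at depth at least $h$ has size at least $L$.

Cut all trees of type $a$ at depth $h$. Whenever the resulting pattern has exactly one open hole, substitute all possible rules into it, and repeat; this terminates by (G2). Patterns with no open hole account for finitely many trees and can be dropped. At large sizes, $\cT^a$ is now a finite sum of classes $\theta[\cX_1,\ldots,\cX_k]$, where $k\geq2$, the $\cX_l$ are variants, and all open holes have depth at least $h$.

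Join two positions if they occur in a common pattern of this sum. We make this graph connected as follows. Suppose that $\cX_l$ is a variant of $b$. For small $\eta>0$, it is the sum of another variant of $b$ and of $\eta$ times the classes given by those rules of $b$ that have holes. Substituting this identity keeps $\theta$ in the sum and adds new patterns, each of which retains the other holes of $\theta$. The new positions are therefore connected to the position of hole $l$. By (G3), finitely many substitutions connect any two of the original positions.

It remains to break each $\theta[\cX_1,\ldots,\cX_k]$ into rows. We apply repeatedly the identity
\[\cX\times\cY=\cX^{\geq N}\times\cY^{\geq N}+\cX^{<N}\times\cY+\cX^{\geq N}\times\cY^{<N},\]
with $N$ large each time. It expresses $\cX_2\times\cdots\times\cX_k$ as a finite sum of terms in which some coordinates are fixed trees and the others form a block. For each $l\geq2$, some term has $l$ as its only coordinate that is not fixed. Absorbing the fixed trees into the pattern gives rows $\theta'[\cX_1,\cY]$.

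Condition \eqref{eq:deep} holds for these rows by the choice of $L$. So does the symmetric condition if $\cY$ is a variant. If $\cY$ is not a variant, we replace $\cX_1$ by a tail far enough out for the symmetric condition to hold. This leaves finitely many classes $\theta'[x,\cY]$ with $x$ fixed. At large sizes each of them is a row with fewer open holes, and we treat it in the same way.

Every row obtained from $\theta$ has an end at a hole of $\theta$, and for each $l\geq2$ one of them has its ends at holes $1$ and $l$. Since the graph of positions is connected, so is the family of rows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
Fix the rows of Lemma~\ref{lem:decomp} for all types, and the finitely many blocks involved in their construction. Let $f$ be a probability density with respect to the law of $\cT^a$ at size $n$, with oscillation at most $\Lambda/n^2$; then also $|f-1|\leq\Lambda/n^2$. For each row, call the mass of $f\lambda_n$ minus the mass of $\lambda_{n+1}$ its \emph{excess}. For large $n$ the excesses sum to zero. Each is $O(n^{-2})$ uniformly in $f$, since $\cX\times\cY$ and $\cT^a$ are regular.

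We can therefore cancel all excesses by transferring mass along the edges of a spanning tree of the family of rows. No row sends or receives more than $\Gamma/n^2$, where $\Gamma$ depends only on the rows and on $\Lambda$. We now choose the constants in the following order.
\begin{itemize}
\item Choose $j_1$, and then $N$, to suit Lemma~\ref{lem:row} for all rows and blocks. We take $N$ large enough for the cells mentioned in that lemma to be non-empty.
\item Choose $n_0\geq j_1$ beyond all the thresholds met so far, and such that variants have the law of their type at sizes at least $n_0-N$.
\item Choose $K$ so that every step, performed on a single tree or on a tuple placed in the pattern of one of our rows, is a $K$-move. We also require all one-hole patterns of size at most $N+1$ to have at most $K$ nodes.
\end{itemize}

We prove by induction on $n>n_0$ that all types and blocks are robust at size $n$. For product blocks this is Lemma~\ref{lem:row} with nothing subtracted. Variants and tails inherit robustness, so it remains to treat a type $a$.

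Consider a transfer from one row to an adjacent one, through ends at position $(b,x)$. Take the cell of the first row, at size $n$, in which the subtree at this end has size $n-N$. Take the cell of the second row, at size $n+1$, with the same property. Under the law of either cell, the subtree has the law of $\cT^b$ at size $n-N$ and is independent of the rest of the tree. The rest is a one-hole pattern with its hole at position $(b,x)$, of size $N$ in the first case and $N+1$ in the second. Replacing one pattern by the other is a $K$-move, and this performs the transfer.

After all transfers, what remains of each row is a pair $\nu,\nu'$ of equal mass as in Lemma~\ref{lem:row}. That lemma and the induction hypothesis give $\nu\preceq\nu'$. Summing over rows and transfers completes the induction.
\end{proof}

\section{Growing maps with given degrees and girth}\label{sec:maps}

\begin{definition}\label{def:surgery}
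To \emph{cut} a map along a set of edges is to unglue these edges and discard every polygon all of whose sides have been unglued. Two rooted maps $m,M$ differ by a \emph{$K$-surgery} if there are connected subgraphs $E\subset m$ and $E'\subset M$, each with at most $K$ edges, such that cutting $m$ along $E$ and cutting $M$ along $E'$ give the same result. The root must be either the same in both, or discarded in both.
\end{definition}

We return to the grammar of Section~\ref{sec:slices} and identify $\cG$ with $\bigsqcup_e\cA_e\times\cB_e\times\mathbb Z/e\mathbb Z$. A triple has size $n$ if its map has $\delta n$ faces. If its two trees have sizes $i$ and $j$, then $n=i+j+s_e$, where $s_e\in\{0,1\}$ depends only on $e$. Thus $\cG$ is regular.

\begin{lemma}\label{lem:surgery}
For every $K$ there exists $K'$ such that, if two elements of $\cG$ differ by a $K$-move in one of their two trees, then their rooted maps $m,M$ differ by a $K'$-surgery.
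\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $K$ and the grammar. Suppose that $\theta$ is replaced by $\theta'$. Call an edge of either skeleton \emph{new} if it belongs to a node of $\theta$ or $\theta'$: it is the base of the node, the base of one of its children, or a side of its polygon. In each skeleton the new edges form a connected subgraph of bounded size.

The letters contributed by the nodes of $\theta$ form a bounded number of possibly empty \emph{segments} in each period of the contour, and likewise for $\theta'$. Call the other letters \emph{old}. The open holes of $\theta$ and $\theta'$ have the same positions. Hence old letters have the same heights in both contours, and corresponding segments begin and end at the same heights.

The partner of a letter is found by scanning the periodic contour, forwards from $\up$ and backwards from $\dn$, until a letter at the same level is met. Call an old letter \emph{disturbed} if this scan ends in a segment in at least one of the two contours. An undisturbed letter has the same partner in both maps. This includes the case where the scan never ends, since the partner is then determined by the level and the twist.

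Let $x$ be disturbed. In the direction of the scan, let $\sigma$ be the first segment that contains a letter at the level of $x$ in either contour. This level is within bounded distance of the heights at the ends of $\sigma$, and $x$ is the nearest old letter at this level on its side of $\sigma$. So the number of disturbed letters per period is bounded. Furthermore, in both contours the portion between $x$ and $\sigma$ stays above the level of $x$. Folding reduces this portion to a monotone path of bounded length. Hence, in both maps, $x$ lies within bounded distance of the new edges.

Each edge of a map is a set of skeleton edges identified by the gluing. Let $E_0\subset m$ and $E_0'\subset M$ consist of the edges that contain a new edge or carry a disturbed letter. All other edges arise from the same identifications in both maps, so cutting along $E_0$ and $E'_0$ gives the same result. The root is unaffected unless its polygon belongs to $\theta$ and $\theta'$, in which case it is discarded in both maps.

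Finally, $E_0$ and $E'_0$ have bounded size and bounded diameter. Connect $E_0$ by short paths in $m$, connect $E_0'$ by short paths in $M$, and add to both sets all edges of these paths that are common to the two maps. Each added edge is joined to the boundary of the cut surface by added edges passing through interior vertices. It is therefore attached to $E_0$ in $m$ and to $E'_0$ in $M$, and the enlarged sets are connected.
\end{proof}

Increasing $d$ if necessary, which does not change the family of maps, we may assume that some map in $\cG$ has girth exactly $d$. Cutting that map along a $d$-cycle gives a dissection of a $d$-gon with girth $d$ and inner face degrees in $\Delta$. Let $X$ be such a dissection with the fewest faces, and mark a side $r_*$ of one of its inner faces. By minimality, the boundary is the only $d$-cycle of $X$. Thus $(X,r_*)$ is an element $b_*$ of $\cB_d$.

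A \emph{fibre} is the subclass of $\cG$ obtained by fixing $e$, the twist and one of the two trees, the other tree ranging over an infinite type. Let $c_*$ be the fibre $\cA_d\times\{b_*\}\times\{0\}$. The next lemma allows us to move mass between fibres by changing the mark $r_2$ only.

\begin{lemma}\label{lem:overlap}
For every fibre $c$ there exists $C$ such that, for all large $n$, there are laws $\alpha_c\leq C\mu_n^{c}$ and $\alpha'_c\leq C\mu^{c_*}_n$ under which the rooted map $(m,r_1)$ has the same distribution.
\end{lemma}

\begin{proof}
With any of its $d$ boundary edges as base, and with $\ell=0$, the dissection $X$ is a $(d-2)$-slice. By Lemma~\ref{lem:admissible} we can fix a pattern $\theta$ of type $R$ with a single open hole, of type $V_{d-2}$; if $d=2$, it may consist of the hole alone. Let $n_*$ be the size of $\theta[X]$.

Sample an element of $c$ of size $n-n_*$, and choose a uniform trivial node in its variable tree. Substitute $\theta[X]$ for this node. Whichever base is used for $X$, the result $(m,r_1,r_2)$ is an element of $c$ of size $n$.

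In $m$, the faces of $X$ are separated from the others by at most $d$ edges. Since the girth is at least $d$, these edges form a $d$-cycle. It separates $r_*$ from $r_1$, and it is the closest such cycle to $r_*$ because $X$ contains no other $d$-cycle. So $(m,r_1,r_*)$ lies in $\cA_d\times\{b_*\}\times\mathbb Z/d\mathbb Z$. Changing the base rotates $X$ inside this cycle and leaves the outside unchanged. Exactly one base gives twist $0$, and we use that one.

Let $\alpha_c$ and $\alpha'_c$ be the laws of $(m,r_1,r_2)$ and $(m,r_1,r_*)$. The weights of triples are bounded above and below, and every fibre has total weight of order $G_n$ at sizes $n$ and $n-n_*$. By Lemma~\ref{lem:admissible}, each outcome of the sampling has probability $O(1/(nG_n))$.

A triple $(m,r_1,r_2)$ comes from $O(n)$ outcomes, since it suffices to specify the node where the substitution took place. A triple $(m,r_1,r_*)$ also comes from $O(n)$ outcomes. Indeed, there are $O(n)$ choices of $r_2$; the tree is then known, and $r_*$ determines the node up to boundedly many choices. So the atoms of both laws are $O(1/G_n)$, as required.
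\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Maps of all the sizes in the statement exist, by starting from a cycle and using (G1). For a bounded number of faces any coupling will do, so let $n$ be large. Under $\mu^{\cG}_n$ the rooted map is uniform. By Lemma~\ref{lem:surgery}, it is enough to find a law $\nu$ with the same uniform marginal such that $\nu\preceq\mu_{n+1}^{\cG}$, where $\preceq$ refers to a $K$-move in one of the two trees.

Fix a large $N$, exceeding the size of $b_*$ and the sizes in every finite $\cB_e$. A triple is \emph{balanced} if both its trees have size at least $N$. For large $n$, the other triples are partitioned into finitely many fibres, one of which is $c_*$.

We first deal with the balanced triples with given $e$ and twist. Let $p_j,q_j$ be the cell masses of $\cA_e\times\cB_e$ under $\mu_n^{\cG}$ and $\mu_{n+1}^{\cG}$. If $N$ is large, \eqref{eq:r} gives $q_j\leq p_j$ and $q_{j+1}\leq p_j$ whenever $i,j\geq N$.

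Let $\beta$ be the mass gained by the balanced cells from size $n$ to size $n+1$. The mass of all cells together changes by $O(n^{-2})$, with a constant independent of $N$. By \eqref{eq:r}, for fixed $j$,
\[\lim_{n\to\infty}n^2(p_j-q_j)=\bigl(\tfrac32j+O(1)\bigr)\lim_{n\to\infty}p_j ,\]
which is positive and of order $j^{-1/2}$ for large $j$. The same holds for fixed $i$. Since $\sum j^{-1/2}$ diverges, we may fix $N$ so that $0\leq\beta=O(n^{-2})$.

Apply Lemma~\ref{lem:flow} to the balanced cells together with the cell $j=N-1$, giving the latter initial mass $\beta$ and required mass $0$. All flows are non-negative. By Proposition~\ref{prop:trees} for constant densities, we obtain the balanced part of $\mu^{\cG}_{n+1}$ from the balanced part of $\mu_n^{\cG}$ and a mass $\beta$ borrowed from the cell $j=N-1$.

On each fibre $c$ we are left with an initial measure $w_c\mu^c_n$ and a required measure $w'_c\mu^c_{n+1}$. The masses $w_c$ are bounded below. The differences $\beta_c=w_c-w'_c$ are $O(n^{-2})$ by regularity, and they sum to zero. Set
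\[\nu=\mu_n^{\cG}+\sum_c\beta_c(\alpha'_c-\alpha_c).\]
By Lemma~\ref{lem:overlap}, for large $n$ this is a law under which the rooted map is still uniform. It agrees with $\mu^{\cG}_n$ on balanced triples. After the borrowed mass is removed, its restriction to each fibre $c$ has mass exactly $w'_c$. The normalised density of this restriction with respect to $\mu^c_n$ has oscillation at most $\Lambda/n^2$, for a constant $\Lambda$ depending only on choices already made.

Each fibre is a copy of one type, with sizes shifted by a non-negative constant. Proposition~\ref{prop:trees}, applied with this $\Lambda$, therefore grows the restriction into $w'_c\mu^c_{n+1}$. Adding the balanced part gives $\nu\preceq\mu^{\cG}_{n+1}$.
\end{proof}

\end{document}
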